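\documentclass[reqno, 11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\Ch}{M_{\mathrm{Ch}}^4}

\begin{document}
\title[Collapse of unit tangent bundles]{Collapse of unit tangent bundles to nonsmoothable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a shorter proof of a theorem of Ge and Qian: for $n\geq6$, the product of the Chern four-manifold with $S^{n-4}$ is a Gromov--Hausdorff limit of simply connected $(n+3)$-manifolds with sectional curvature at least $-1$ and a positive Ricci lower bound independent of $n$. Our collapsing manifold is the product of a round sphere with the unit tangent bundle of their del Pezzo orbifold, and both curvature bounds come from the Gauss equation. We identify the limit without resolving the singularity and without the link formula for the Kirby--Siebenmann class.
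\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Suppose that closed Riemannian manifolds of a fixed dimension with $\sec\geq-1$ converge in the Gromov--Hausdorff sense to a compact space. If the dimension does not drop, the limit is homeomorphic to a smooth manifold by Perelman's stability theorem \cite{Kapovitch}. Ge and Qian \cite{GQ} showed that a collapsed limit can be a topological manifold with no smooth structure, even when all the spaces are simply connected and the Ricci curvature is uniformly positive. This note gives a shorter proof of their main theorem.

The obstruction to smoothing is the Kirby--Siebenmann class
\begin{equation*}
	\ks(X)\in H^4(X;\mathbb Z/2).
\end{equation*}
It is a characteristic class of the stable tangent microbundle of a topological manifold $X$, and it is zero if $X$ is PL or smooth \cite{KS}. The Chern manifold $\Ch={}^*\mathbb{CP}^2$ is the closed simply connected oriented topological four-manifold that has intersection form $\langle1\rangle$ and $\ks\neq0$. Superscripts on manifolds and orbifolds are real dimensions, and $\cong$ between spaces means homeomorphism.

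\begin{theorem}[{\cite[Theorem 1.1]{GQ}}]\label{thm:main}
There is a constant $c>0$ with the following property. For each $n\geq6$, some closed simply connected smooth manifold $M^{n+3}$ carries metrics $g_j$ with
\begin{equation*}
	\sec(g_j)\geq-1,\qquad \Ric(g_j)\geq c\,g_j,
\end{equation*}
which converge in the Gromov--Hausdorff sense to a compact Alexandrov space
\begin{equation*}
	X^n\cong\Ch\times S^{n-4}.
\end{equation*}
This limit is a closed simply connected topological manifold with $\ks(X^n)\neq0$, so it has neither a PL structure nor a smooth structure.
\end{theorem}

As in \cite{GQ}, the limit is $Q^4\times S^{n-4}$, where $Q^4$ is a del Pezzo surface with one $E_8$ singularity. Ge and Qian build a seven-manifold over $Q^4$ by an equivariant gluing. They collapse its $SU(2)$-orbits, using Cheeger deformation for the sectional bound and connection-metric formulas for the Ricci bound. They obtain the homology of $Q^4$ from its minimal resolution, which is taken from the theory of del Pezzo surfaces, and they compute $\ks$ by the link formula for homology manifolds.

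We replace these steps as follows. The local group at an isolated orbifold singularity acts freely on nonzero tangent vectors, so the unit tangent bundle of $Q^4$ is already a smooth seven-manifold. No gluing or Lie group action is needed. The tangent sphere bundles of radius $t$ are convex hypersurfaces for a single metric on the tangent bundle, so the Gauss equation gives both curvature bounds as $t\to0$. The smooth part of $Q^4$ is a disjoint union $\mathbb C^2\sqcup\mathbb C$, which determines its homology. Finally, $\ks$ is computed in dimension four, where it is additive.

The rest of the argument is due to Ge and Qian: the choice of $Q^4$, the use of its chart $\mathbb C^2$ to compute the fundamental group, its positive Ricci metric, and the comparison with $\Ch$ through a cell-like map. We include proofs of these steps. Like \cite{GQ}, they rely on the orbifold Calabi--Yau theorem, Freedman's theorems, the double suspension theorem and cell-like approximation. The tools that we substitute are also classical. Unit tangent bundles of orbifolds appear in \cite[Chapter 13]{Thurston}. For manifolds, shrinking fibres under a lower sectional bound is treated in \cite{FY}, and positive Ricci curvature on small sphere bundles in \cite{Nash,KoSe} and \cite[Theorem 3.4]{BE}. The last of these is used for the spin examples of \cite{GQ}. We do not discuss those examples, nor the lens-space and aspherical ones.

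Section~\ref{sec:construction} contains the collapse and the lemma that recognizes the limit. Section~\ref{sec:positive} applies both to $Q^4$ and proves Theorem~\ref{thm:main}.

\section{Unit tangent bundles and collapsing metrics}\label{sec:construction}

Orbifolds are connected and effective, and all local computations take place in uniformizing charts. Let $(\mathcal Y^d,q)$ be a closed Riemannian orbifold with isolated singularities, where $d\geq3$. Write $Y$ for its underlying length space, $Y^\circ$ for its regular part, and $p:T\mathcal Y\to\mathcal Y$ for its tangent bundle. For $t>0$, set
\begin{equation*}
	S_t=\{\xi\in T\mathcal Y:|\xi|=t\}.
\end{equation*}
Dilation of the fibres identifies every $S_t$ with the unit tangent bundle $S_1$.

\begin{lemma}\label{lem:total-space}
The space $S_1$ is a closed smooth manifold of dimension $2d-1$. It is simply connected if $Y^\circ$ is.
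\end{lemma}

\begin{proof}
An element of a local group that fixes a nonzero tangent vector also fixes the geodesic in that direction. Since the singularities are isolated, such an element is trivial. The local groups therefore act freely on unit vectors, and $S_1$ is a closed smooth manifold.

The part of $S_1$ over $Y^\circ$ is an $S^{d-1}$-bundle, so it is simply connected if $Y^\circ$ is. Its complement is a finite union of submanifolds of codimension $d\geq3$, which loops can avoid by general position.
\end{proof}

\begin{proposition}\label{prop:collapse}
Suppose that $\Ric(q)\geq\lambda q$ with $\lambda>0$. Then there are constants $K\geq1$ and $t_0>0$ and metrics $g_t$ on $S_1$ such that, for $0<t\leq t_0$,
\begin{equation*}
	\sec(g_t)\geq-K,\qquad \Ric(g_t)\geq\frac\lambda2\,g_t,\qquad
	d_{\mathrm{GH}}\bigl((S_1,g_t),Y\bigr)\leq\frac{\pi t}{2}.
\end{equation*}
\end{proposition}

\begin{proof}
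Let $\bar g$ be the Sasaki metric on $T\mathcal Y$. Thus the horizontal spaces of the Levi-Civita connection are orthogonal to the fibres, both carry the metric $q$, and $p$ is a Riemannian submersion with totally geodesic fibres. The curvature tensor $\bar R$ of $\bar g$ is bounded on the compact set $\{|\xi|\leq1\}$. We assume $t\leq1$ throughout.

Let $g_t$ be the metric induced on $S_t$. Dilations preserve the horizontal spaces, so away from the zero section
\begin{equation*}
	\bar g=dt^2+g_t,\qquad g_t=p^*q+t^2h,
\end{equation*}
where $h$ is the unit round metric on the vertical parts of tangent vectors. The second fundamental form of $S_t$ is $\frac12\partial_tg_t=th$. Its shape operator is therefore $t^{-1}P$, where $P$ is the orthogonal projection onto the vertical subspace of $TS_t$, of dimension $d-1$. For $e,e'$ tangent to $S_t$, the Gauss equation reads
\begin{equation}\label{eq:gauss}
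	R_{g_t}(e,e',e',e)=\bar R(e,e',e',e)+t^{-2}|Pe\wedge Pe'|^2.
\end{equation}
The last term is nonnegative and $\bar R$ is bounded. This proves the sectional bound.

Summing \eqref{eq:gauss} over an orthonormal basis $\{e_i\}$ of $TS_t$ gives
\begin{equation*}
	\Ric_{g_t}(e,e)=B(e,e)+(d-2)t^{-2}|Pe|^2,\qquad
	B(e,e)=\sum_i\bar R(e,e_i,e_i,e).
\end{equation*}
The symmetric form $B$ is bounded independently of $t$. Let $Z,Z'$ be horizontal and $V$ vertical at a point $\xi\in S_t$. O'Neill's formulas \cite{ONeill} for a submersion with totally geodesic fibres give
\begin{equation*}
	\bar R(Z,Z',Z',Z)=R_q(Z,Z',Z',Z)-\tfrac34|R_q(Z,Z')\xi|^2,\qquad
	\bar R(Z,V,V,Z)\geq0.
\end{equation*}
Since $|\xi|=t$, there is a constant $C$, independent of $t$, such that $|B|\leq C$ and $B(Z,Z)\geq(\lambda-Ct^2)|Z|^2$. Write $e=Z+V$ and use $2|Z||V|\leq t|Z|^2+t^{-1}|V|^2$. Because $d\geq3$, we obtain
\begin{equation*}
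	\Ric_{g_t}(e,e)\geq(\lambda-Ct^2-Ct)|Z|^2+(t^{-2}-Ct^{-1}-C)|V|^2.
\end{equation*}
Both coefficients exceed $\lambda/2$ when $t$ is small.

Finally, the surjection $p:S_t\to Y$ does not increase distances. Parallel transport lifts paths in $Y$ without changing their length, and each fibre has diameter at most $\pi t$. Hence $p$ distorts distances by at most $\pi t$, which gives the last estimate.
\end{proof}

We turn to the topology of the limit. Let $I^*\subset SU(2)$ be the binary icosahedral group, let $\Sigma^3=I^*\backslash S^3$ be the Poincar\'e homology sphere, and let $C(\Sigma^3)$ be the cone on it. Recall that $\Sigma^3$ bounds the $E_8$ plumbing $E^4$, a smooth simply connected manifold with even intersection form and signature $\pm8$; see \cite{KiSc}. We use the following standard theorems.
\begin{enumerate}[label=(\alph*)]
	\item\label{it:freedman} Every integral homology three-sphere bounds a compact contractible topological four-manifold. A closed simply connected oriented topological four-manifold is determined up to homeomorphism by its intersection form and $\ks$ \cite[Theorems 1.4$'$ and 1.5]{Freedman}.
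	\item\label{it:additivity} For compact topological four-manifolds, the invariant $\ks\in\mathbb Z/2$ vanishes on smooth manifolds and is additive under gluing along the boundary. On a closed spin manifold it is one eighth of the signature, modulo $2$ \cite[Section 10.2B]{FQ}; see also \cite{FNOP}.
	\item\label{it:suspension} The double suspension of $\Sigma^3$ is homeomorphic to $S^5$ \cite{Cannon,Edwards}.
	\item\label{it:approximation} A cell-like map between closed topological manifolds of the same dimension $n\geq5$ is a uniform limit of homeomorphisms \cite[Approximation Theorem A]{Siebenmann}.
\end{enumerate}

\begin{lemma}\label{lem:recognition}
Let $W^4$ be a compact simply connected smooth manifold with $\partial W^4=\Sigma^3$ and $H_2(W^4;\mathbb Z)\cong\mathbb Z$, and put $Y=W^4\cup_{\Sigma^3}C(\Sigma^3)$. Then $Y\times S^k\cong\Ch\times S^k$ for every $k\geq1$.
\end{lemma}

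\begin{proof}
By \ref{it:freedman}, $\Sigma^3$ bounds a compact contractible manifold $\Delta^4$. The closed manifold $N^4=W^4\cup\Delta^4$ is simply connected by van Kampen's theorem, and $H_2(N^4;\mathbb Z)\cong\mathbb Z$ by Mayer--Vietoris. For one of its orientations, its intersection form is thus $\langle1\rangle$. The closed manifold $E^4\cup\Delta^4$ is simply connected with even form, hence spin, and has signature $\pm8$. Since $W^4$ and $E^4$ are smooth, \ref{it:additivity} gives
\begin{equation*}
	\ks(N^4)=\ks(\Delta^4)=\ks(E^4\cup\Delta^4)=1.
\end{equation*}
So $N^4\cong\Ch$ by \ref{it:freedman}.

A collar of $\partial W^4$ shows that $N^4/\Delta^4=W^4/\partial W^4\cong Y$. The resulting surjection $N^4\times S^k\to Y\times S^k$ is cell-like, since every point preimage is a point or a copy of $\Delta^4$. The product of $\mathbb R$ with the open cone on $\Sigma^3$ is an open subset of the double suspension, so \ref{it:suspension} shows that $Y\times S^k$ is a closed topological manifold. Now apply \ref{it:approximation}.
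\end{proof}

\section{Simply connected limits}\label{sec:positive}

Following \cite{GQ}, let $F=w^2+z^3+xy^5$, give $x,y,z,w$ the weights $1,1,2,3$, and put
\begin{equation*}
	Q^4=\{F=0\}\subset\mathbb P(1,1,2,3),\qquad o=[1:0:0:0],\qquad Q^\circ=Q^4\setminus\{o\}.
\end{equation*}
The singular points $[0:0:1:0]$ and $[0:0:0:1]$ of the ambient space do not lie on $Q^4$, and $dF$ vanishes only on the $x$-axis. Hence $Q^\circ$ is a smooth complex surface. By Klein's description of the invariants of $I^*$ \cite{Klein}, the affine part $\{x\neq0\}$ of $Q^4$ is
\begin{equation}\label{eq:chart}
	\{w^2+z^3+y^5=0\}=I^*\backslash\mathbb C^2.
\end{equation}
This chart makes $Q^4$ a compact complex orbifold $\mathcal Q^4$ whose only singular point is $o$. Let $W^4\subset Q^4$ be the complement of the image of the open unit ball of $\mathbb C^2$. Then $Q^4=W^4\cup_{\Sigma^3}C(\Sigma^3)$, and $Q^\circ$ deformation retracts radially onto $W^4$.

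\begin{lemma}\label{lem:cells}
The manifolds $Q^\circ$ and $W^4$ are simply connected and have second homology group $\mathbb Z$.
\end{lemma}

\begin{proof}
Write $Q^\circ=U\sqcup D$, where $U=\{y\neq0\}$ and $D=Q^\circ\cap\{y=0\}$. On $U$ we can normalize $y=1$ and solve for $x$, so $U\cong\mathbb C^2$. On $D$ we have $(z,w)=(-s^2,s^3)$ for a unique $s\in\mathbb C^*$, so
\begin{equation*}
	D=\{[a:0:-1:1]:a\in\mathbb C\}\cong\mathbb C.
\end{equation*}
Since $\partial F/\partial w\neq0$ along $D$, this is a smooth complex curve, closed in $Q^\circ$. Every loop can be pushed off $D$ into $U$, so $\pi_1(Q^\circ)=0$. As $U$ is contractible, excision and the Thom isomorphism give
\begin{equation*}
	H_2(Q^\circ;\mathbb Z)\cong H_2(Q^\circ,U;\mathbb Z)\cong H_0(D;\mathbb Z)=\mathbb Z.\qedhere
\end{equation*}
\end{proof}

The orbifold Calabi--Yau theorem \cite[Theorem 1.2]{Faulk} states that on a compact effective K\"ahler orbifold, every closed real $(1,1)$-form representing $2\pi c_1$ is the Ricci form of a K\"ahler metric. We apply it as in \cite[Lemma 3.2]{GQ}.

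\begin{lemma}\label{lem:ricci}
The orbifold $\mathcal Q^4$ has a metric $q$ with $\Ric(q)\geq\lambda q$ for some $\lambda>0$.
\end{lemma}

\begin{proof}
Let $L$ be the restriction of $\mathcal O(1)$ to $Q^4$; it is an ample line bundle. By adjunction, the anticanonical bundle of $Q^\circ$ is $\mathcal O(1+1+2+3-6)=L$. Both bundles are trivial on the chart $\mathbb C^2$ of \eqref{eq:chart}, where this isomorphism becomes a nowhere-zero holomorphic function on $\mathbb C^2\setminus\{0\}$. The function and its reciprocal extend over $0$ by Hartogs' theorem. Thus $c_1(\mathcal Q^4)=c_1(L)$.

Embed $Q^4$ in a projective space by a power of $L$. A positive multiple of the Fubini--Study form pulls back to a smooth orbifold form $\eta_0$ representing $2\pi c_1(\mathcal Q^4)$. It is semipositive, and positive on $Q^\circ$. Let $\zeta$ be the coordinate on the chart $\mathbb C^2$, and let $\chi$ be a compactly supported radial function equal to $1$ on the unit ball. The form
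\begin{equation*}
	\eta=\eta_0+\varepsilon\,i\partial\bar\partial\bigl(\chi|\zeta|^2\bigr)
\end{equation*}
is positive on the unit ball for every $\varepsilon>0$. For small $\varepsilon$ it is also positive on $W^4$, because $W^4$ is compact and $\eta_0$ is positive there. So $\eta$ is a K\"ahler form representing $2\pi c_1(\mathcal Q^4)$, and it is the Ricci form of a K\"ahler metric $q$. Compactness provides $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M^7$ be the unit tangent bundle of $(\mathcal Q^4,q)$, with $q$ from Lemma~\ref{lem:ricci}. By Lemmas~\ref{lem:total-space} and~\ref{lem:cells}, it is a closed simply connected smooth manifold. Take $K$, $t_0$ and $g_t$ from Proposition~\ref{prop:collapse}. For $k=n-4\geq2$ and $j\geq1$, define
\begin{equation*}
	M^{n+3}=M^7\times S^k,\qquad g_j=K\,g_{t_0/j}\oplus g_{S^k},
\end{equation*}
where $g_{S^k}$ is the unit round metric. Then $M^{n+3}$ is simply connected and $\sec(g_j)\geq-1$. Since $\Ric(g_{S^k})\geq g_{S^k}$, we have $\Ric(g_j)\geq c\,g_j$ with
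\begin{equation*}
	c=\min\{\lambda/(2K),1\},
\end{equation*}
which does not depend on $n$ or $j$. The sequence converges to the metric product $X^n=(Q^4,Kq)\times S^k$. As a limit of manifolds with $\sec\geq-1$, this is an Alexandrov space.

Lemmas~\ref{lem:recognition} and~\ref{lem:cells} give $X^n\cong\Ch\times S^k$, a closed simply connected topological manifold. Since $S^k$ is stably parallelizable, $\ks(X^n)$ is the pullback of $\ks(\Ch)$ under the projection to $\Ch$. That projection has a section, so it is injective on cohomology and $\ks(X^n)\neq0$.
\end{proof}

\begin{remark}
The manifolds $M^{n+3}$ constructed here are spin. Indeed, the vector bundle $\mathcal E=p^*T\mathcal Q^4$ over $M^7$ is oriented and $TM^7\oplus\mathbb R\cong\mathcal E\oplus\mathcal E$, so $w_2(M^7)=w_1(\mathcal E)^2=0$.
\end{remark}

\begin{thebibliography}{FNOP25}

\bibitem[BE19]{BE}
M.~Boucetta and H.~Essoufi, \emph{The geometry of the Sasaki metric on the sphere bundle of Euclidean Atiyah vector bundles}, arXiv:1902.05244.

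\bibitem[Can79]{Cannon}
J.~W. Cannon, \emph{Shrinking cell-like decompositions of manifolds. Codimension three}, Ann. of Math. (2) \textbf{110} (1979), 83--112.

\bibitem[Edw06]{Edwards}
R.~D. Edwards, \emph{Suspensions of homology spheres}, arXiv:math/0610573.

\bibitem[Fau19]{Faulk}
M.~Faulk, \emph{On Yau's theorem for effective orbifolds}, Expo. Math. \textbf{37} (2019), 382--409; arXiv:1710.11561.

\bibitem[Fre82]{Freedman}
M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[FQ90]{FQ}
M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton Math. Ser. 39, Princeton University Press, 1990.

\bibitem[FNOP25]{FNOP}
S.~Friedl, M.~Nagel, P.~Orson and M.~Powell, \emph{The foundations of four-manifold theory in the topological category}, NYJM Monographs 6, 2025.

\bibitem[FY92]{FY}
K.~Fukaya and T.~Yamaguchi, \emph{The fundamental groups of almost nonnegatively curved manifolds}, Ann. of Math. (2) \textbf{136} (1992), 253--333.

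\bibitem[GQ26]{GQ}
J.~Ge and C.~Qian, \emph{Collapse to nonsmoothable manifolds under lower sectional and positive Ricci curvature bounds}, arXiv:2610.05117.

\bibitem[Kap07]{Kapovitch}
V.~Kapovitch, \emph{Perelman's stability theorem}, Surveys in Differential Geometry XI, International Press, 2007, 103--136.

\bibitem[KSc79]{KiSc}
R.~C. Kirby and M.~G. Scharlemann, \emph{Eight faces of the Poincar\'e homology 3-sphere}, Geometric Topology, Academic Press, 1979, 113--146.

\bibitem[KSi77]{KS}
R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Stud. 88, Princeton University Press, 1977.

\bibitem[Kle84]{Klein}
F.~Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der Gleichungen vom f\"unften Grade}, Teubner, Leipzig, 1884.

\bibitem[KSe00]{KoSe}
O.~Kowalski and M.~Sekizawa, \emph{On tangent sphere bundles with small or large constant radius}, Ann. Global Anal. Geom. \textbf{18} (2000), 207--219.

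\bibitem[Nas79]{Nash}
J.~C. Nash, \emph{Positive Ricci curvature on fibre bundles}, J. Differential Geom. \textbf{14} (1979), 241--254.

\bibitem[ONe66]{ONeill}
B.~O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem[Sie72]{Siebenmann}
L.~C. Siebenmann, \emph{Approximating cellular maps by homeomorphisms}, Topology \textbf{11} (1972), 271--294.

\bibitem[Thu80]{Thurston}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1980.

\end{thebibliography}
\end{document}
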